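\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathrm g}
\newcommand{\bigO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\comp}{\mathrm c}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Heat traces and Sobolev regularity]{A short proof of the heat trace
characterization of Sobolev potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of H.~Smith characterizes the Sobolev regularity of a bounded, real,
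compactly supported potential on a complete Riemannian manifold by the order to
which its relative heat trace can be expanded at $t=0$. We give a short proof.
The expansion follows from a linear change of variables and Taylor's theorem,
and the converse from a finite difference along the geodesic flow. The curvature
and trace class hypotheses of the original theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,\g)$ be a complete Riemannian manifold of dimension $n$, with distance
$d$ and volume measure $\mu$, and let $P_0$ be the self-adjoint closure of
$-\Delta_\g$ on $C^\infty_\comp(M)$. Given a real valued function
$V\in L^\infty_\comp(M)$, where the subscript indicates compact support, put
$P_V=P_0+V$ and
$$
F(t)=(4\pi t)^{\frac n2}\trace\bigl(e^{-tP_V}-e^{-tP_0}\bigr).
$$
Here and below $0<t\le 1$.

For smooth potentials on compact manifolds or Euclidean space, the asymptotic
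expansion of $F$ in powers of $t$ is classical; see \cite{BGM}, \cite{CdV}.
Smith and Zworski \cite{SmZw} showed that on $\R^n$ the number of terms that
survive for a rough potential measures its Sobolev regularity exactly, and Smith
\cite{Sm} extended this to manifolds. We prove Smith's theorem in the following
form.

\begin{theorem}\label{thm:main}
Let $V\in L^\infty_\comp(M)$ be real valued. Then $e^{-tP_V}-e^{-tP_0}$ is of
trace class, and for each integer $m\ge0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V\in H^m(M)$.
\item[(b)] There are constants $c_j$ and a bounded function $\rho$ on $(0,1]$
with
$$
F(t)=c_1t+c_2t^2+\cdots+c_{m+1}t^{m+1}+\rho(t)\,t^{m+2}.
$$
\item[(c)] The expansion in {\rm(b)} holds with $\rho\in C([0,1])$.
\end{enumerate}
\end{theorem}

As $V$ has compact support, (a) means that $V\in H^m_{\mathrm{loc}}$ in every
coordinate chart. Theorem 1.1 of \cite{Sm} is the same statement under two
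further hypotheses: a lower bound on the Ricci curvature and, when $n\ge4$, the
estimate \eqref{eqn:traceclass} below. We do not use the first, and
Lemma~\ref{lem:traceclass} shows that the second always holds. The case $m\le1$
on compact manifolds was also treated by Charalambous and Rowlett \cite{CR}.
Related a priori estimates for smooth potentials go back to the work of
Br\"uning \cite{Br} and Donnelly \cite{Don} on isospectral sets.

We keep the framework of \cite{SmZw} and \cite{Sm}: the Duhamel series and its
trace formula, the use of the Gagliardo--Nirenberg inequality after derivatives
have been shared among the copies of $V$, and an induction on $m$ that isolates
the quadratic term. No result of those papers is assumed. We replace the two
steps that occupy most of \cite{Sm}.

The first concerns the quadratic term. In \cite[\S4]{Sm}, as in \cite{CR}, a
product of two heat kernels is compared with a single heat kernel, which leaves
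an error requiring a separate analysis. We use instead that the square of the
leading heat kernel coefficient cancels the Jacobian of the exponential map. The
principal part of the quadratic term is then an autocorrelation of $V$ under the
geodesic flow, and its central difference of order $2m$ is a squared norm. Taking
such differences is the classical way to obtain the moments of a measure from its
characteristic function; see \cite[\S2.3]{Lu}.

The second concerns the terms of general degree $k$. In \cite[\S5]{Sm} the phase
of a product of $k$ Gaussians is expanded in quadratic forms that are singular in
the time variables, and these are handled by commutator identities and a double
induction. We rescale all increments except the one with the longest time. This
removes the singularities, and exhibits the integral as an even $C^{2m}$ function
of $\sqrt t$. Rescaling and parity in $\sqrt t$ are familiar from the smooth heat
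calculus \cite[Chapter 7]{Me}, and $C^{2m}$ regularity plays a similar role for
the Euclidean wave trace in \cite{Sm2}.

Two standard facts about the free heat equation will be used. First, the kernel
$H_0(t,x,y)$ of $e^{-tP_0}$ is smooth, symmetric and nonnegative, with
$\int H_0(t,x,y)\,d\mu(y)\le1$; see \cite[Chapter 7]{Gr}. Second, let
$$
E(t,x,y)=(4\pi t)^{-\frac n2}e^{-d(x,y)^2/4t}.
$$
The Minakshisundaram--Pleijel construction (\cite[III.E]{BGM},
\cite[\S3.2]{Ro}), which is local, gives smooth functions $a_i(x,y)$ on a
neighborhood of the diagonal such that, for every $L\ge0$,
\begin{equation}\label{eqn:transport}
(\partial_t-\Delta_y)\Bigl(E\sum_{i=0}^Lt^ia_i\Bigr)=-t^LE\,\Delta_ya_L.
\end{equation}
The function $a_0$ is the inverse square root of the Jacobian of $\exp_x$. Thus
$a_0(x,x)=1$ and, with $d\xi$ the Euclidean measure on $T_xM$,
\begin{equation}\label{eqn:jacobian}
a_0(x,y)^2\,d\mu(y)=d\xi\qquad\text{under the substitution } y=\exp_x\xi.
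\end{equation}

We record two lemmas on $e^{-tP_0}$, for a compact set $K\subset M$. The first is
a standard application of elliptic regularity. We write $\mL^1$ for the trace
class.

\begin{lemma}\label{lem:traceclass}
There is a constant $C_K$ such that
\begin{equation}\label{eqn:traceclass}
\|\one_Ke^{-tP_0}\|_{\mL^1}=\|e^{-tP_0}\one_K\|_{\mL^1}\le C_K\,t^{-\frac n2}.
\end{equation}
\end{lemma}

\begin{proof}
The two operators are adjoint. By a partition of unity it is enough to bound
$\chi e^{-tP_0}$, where $\chi$ is smooth and compactly supported in a chart that
we identify with an open subset of the torus $\T^n$. Interior elliptic regularity
gives
$$
\|\chi u\|_{H^{2n}(\T^n)}\le
C\bigl(\|\Delta_\g^nu\|_{L^2(M)}+\|u\|_{L^2(M)}\bigr),
$$
and $\|P_0^ne^{-tP_0}\|\le Ct^{-n}$ by the spectral theorem. So if $B_t$ is the
Fourier multiplier $1+t^n|\ell|^{2n}$, $\ell\in\mathbb Z^n$, then
$B_t\chi e^{-tP_0}:L^2(M)\to L^2(\T^n)$ is bounded uniformly in $t$. It remains
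to note that
$\|B_t^{-1}\|_{\mL^1}=\sum_\ell(1+t^n|\ell|^{2n})^{-1}\le Ct^{-\frac n2}$.
\end{proof}

For the second lemma, let $\delta>0$ be small. Choose $\chi\in C^\infty_\comp(M)$
equal to $1$ on $K$ and supported within distance $\delta$ of $K$. Choose
$\eta\in C^\infty_\comp((-\delta,\delta))$ equal to $1$ on
$[-\frac\delta2,\frac\delta2]$, with $0\le\eta\le1$. Then the functions
$$
u_i(x,y)=\chi(x)\,\eta\bigl(d(x,y)\bigr)\,a_i(x,y)
$$
belong to $C^\infty_\comp(M^2)$. The proof below is the usual Duhamel argument,
used also in \cite[Lemma 1.5]{Sm}.

\begin{lemma}\label{lem:parametrix}
Given an integer $N\ge0$, let $G=E\sum_{i=0}^{N+n}t^iu_i$. Then
$$
|H_0(t,x,y)-G(t,x,y)|\le Ct^N,\qquad x\in K,\ y\in M.
$$
\end{lemma}

\begin{proof}
Let $x\in K$ and $S=(\partial_t-\Delta_y)G$. Terms of $S$ in which $\eta$ is
differentiated are supported in $d(x,y)\ge\frac\delta2$, so \eqref{eqn:transport}
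gives $|S|\le Ct^N$ uniformly. Since $G(s,x,\cdot)$ is smooth with fixed compact
support, for $0<\epsilon<t$ we have
$$
G(t,x,\cdot)-e^{-(t-\epsilon)P_0}G(\epsilon,x,\cdot)
=\int_\epsilon^te^{-(t-s)P_0}S(s,x,\cdot)\,ds.
$$
The right side is bounded by $Ct^N$, because the semigroup contracts the sup
norm. As $\epsilon\to0$ the measures $G(\epsilon,x,\cdot)\,d\mu$ have bounded
total variation and tend to the unit mass at $x$. Hence the subtracted term on
the left tends pointwise to $H_0(t,x,\cdot)$.
\end{proof}

In \S\ref{sec:duhamel} we write $F$ in terms of the kernel $G$. In
\S\ref{sec:reduction} we derive Theorem~\ref{thm:main} from
Theorems~\ref{thm:quadratic} and~\ref{thm:loop}, which are the two steps
described above. They are proved in \S\ref{sec:quadratic} and \S\ref{sec:loop}.

\section{The Duhamel expansion of the trace}\label{sec:duhamel}

From now on $K=\supp(V)$. Let $\Lambda^k$ be the simplex of $(k+1)$-tuples of
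positive numbers with sum $1$. We give it Lebesgue measure in any $k$ of the
coordinates, so that its mass is $1/k!$. Iterating Duhamel's formula gives the
norm convergent series $e^{-tP_V}-e^{-tP_0}=\sum_{k\ge1}W_k(t)$, where
$$
W_k(t)=(-t)^k\int_{\Lambda^k}
e^{-ts_0P_0}\,Ve^{-ts_1P_0}\cdots Ve^{-ts_kP_0}\,d\bfs.
$$
Some $s_j$ is at least $1/(k+1)$, and its exponential stands next to a factor
$V=\one_KV\one_K$. Applying Lemma~\ref{lem:traceclass} there, and operator norm
bounds elsewhere, we obtain
\begin{equation}\label{eqn:Wk}
\|W_k(t)\|_{\mL^1}\le
C_K\,\frac{(k+1)^{\frac n2}}{k!}\,\|V\|_{L^\infty}^k\,t^{k-\frac n2}.
\end{equation}
The series therefore converges in $\mL^1$. The map
$\tau\mapsto\one_Ke^{-\tau P_0}=\one_Ke^{-\epsilon P_0}e^{-(\tau-\epsilon)P_0}$
is continuous into $\mL^1$ for $\tau>\epsilon>0$, so the integrands are
$\mL^1$-continuous in $(t,\bfs)$. By dominated convergence, $F$ is continuous on
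$(0,1]$.

Under the trace we move the first exponential to the end, and set $r_j=s_j$ for
$1\le j<k$ and $r_k=s_k+s_0$. Integrating out $s_0\in(0,r_k)$ produces the weight
$r_k$, which may be replaced by its cyclic average $1/k$. With $y_{k+1}=y_1$,
this gives
\begin{equation}\label{eqn:traceform}
\trace W_k(t)=\frac{(-t)^k}k\int_{\Lambda^{k-1}}\int_{K^k}
\prod_{j=1}^kH_0(tr_j,y_j,y_{j+1})\,V(y_j)\,d\mu(\bfy)\,d\bfr.
\end{equation}
The trace may be computed from the kernels because
$Ve^{-tr_1P_0}\cdots Ve^{-tr_kP_0}\one_K$ is a product of two Hilbert--Schmidt
operators, as one sees by halving the first exponential.

Fix $m$, and take $N=m+2$ in Lemma~\ref{lem:parametrix}. Then replacing $H_0$ by
$G$ throughout \eqref{eqn:traceform} changes the integral by $\bigO(t^{m+2})$.
Indeed, replace one factor at a time. Each difference contains a factor $H_0-G$,
which is uniformly $\bigO(t^{m+2})$. The other $k-1$ kernels form an open chain,
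which we integrate from its last variable backwards, using
$$
\int_K\bigl(H_0(\tau,x,y)+|G(\tau,x,y)|\bigr)\,d\mu(y)\le C,
\qquad x\in K,\ 0<\tau\le1.
$$
When $k=2$ we first use the symmetry of $H_0$ to give both kernels the arguments
$(y_1,y_2)$. The same estimate then replaces their product by
$G(tr_1,y_1,y_2)\,G(tr_2,y_1,y_2)$.

\section{Reduction to two theorems}\label{sec:reduction}

Call a coordinate chart $U$ \emph{small} if, in its coordinates,
\begin{equation}\label{eqn:small}
d(x,y)^2=\bigl\langle A(x,y)(y-x),\,y-x\bigr\rangle,\qquad x,y\in U,
\end{equation}
for a smooth symmetric matrix function $A\ge cI$, with $c>0$. Every point lies in
a small chart, by Taylor's formula: $d^2$ is smooth near the diagonal, and on the
diagonal it vanishes with its differential and has Hessian $2\g$ in $y$. Let
$\Omega_k\subset M^k$ be the union of the sets $U^k$ over all small charts $U$.
This is an open neighborhood of the diagonal.

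\begin{definition}
A \emph{loop integral} is a function of the form
$$
J(t)=(4\pi t)^{\frac n2}\int_{\Lambda^{k-1}}\int_{M^k}p(\bfr)\,\phi(\bfy)
\prod_{j=1}^kE(tr_j,y_j,y_{j+1})\,V(y_j)\,d\mu(\bfy)\,d\bfr,
$$
where $k\ge2$, $p$ is a polynomial, and $\phi\in C^\infty_\comp(\Omega_k)$.
\end{definition}

By \eqref{eqn:Wk}, the terms with $k\ge m+3$ contribute $\bigO(t^{m+3})$ to $F$.
In the remaining terms we replace $H_0$ by $G=E\sum t^iu_i$ and multiply out. On
the support of each resulting product of the $u_i$, all the $y_j$ lie within
$k\delta$ of a single point of $K$. We fix $\delta$ so small that these supports
lie in $\Omega_k$ for $k\le m+2$. Then
\begin{equation}\label{eqn:structure}
F(t)=t\,p_1(t)+\tfrac12\,t^2Q(t)+\sum_\ell t^{e_\ell}J_\ell(t)+\bigO(t^{m+3}).
\end{equation}
Here $p_1$ is a polynomial coming from $k=1$, and $Q$ is the loop integral with
$k=2$, $p=1$ and $\phi=u_0^2$. The sum is finite, the $J_\ell$ are loop
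integrals, and the exponents are integers $e_\ell\ge3$.

\begin{theorem}\label{thm:quadratic}
Let $m\ge1$, and let $V\in L^\infty_\comp\cap H^{m-1}(M)$ be real valued. If
$Q(t)$ equals a polynomial plus $\bigO(t^m)$, then $V\in H^m(M)$.
\end{theorem}

\begin{theorem}\label{thm:loop}
Let $m\ge0$ and $V\in L^\infty_\comp\cap H^m(M)$. Then every loop integral equals
a polynomial in $t$ plus $o(t^m)$, as $t\to0^+$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). By \eqref{eqn:structure} and Theorem~\ref{thm:loop}, $F$ equals a
polynomial without constant term plus $o(t^{m+2})$. Since $F$ is continuous on
$(0,1]$, this gives (c). Clearly (c) implies (b).

We show that (b) implies (a) by induction on $m$, the case $m=0$ being trivial.
If (b) holds for some $m\ge1$, then it holds for $m-1$, so $V\in H^{m-1}(M)$. By
Theorem~\ref{thm:loop}, each $t^{e_\ell}J_\ell$ is then a polynomial plus
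$o(t^{m+2})$, and $Q$ is bounded near $0$. Comparing (b) with
\eqref{eqn:structure} shows that $t^2Q(t)$ is a polynomial plus $\bigO(t^{m+2})$.
This polynomial is divisible by $t^2$ because $Q$ is bounded, and so
Theorem~\ref{thm:quadratic} gives $V\in H^m(M)$.
\end{proof}

\section{Proof of Theorem \ref{thm:quadratic}}\label{sec:quadratic}

The geodesic flow $\gamma_\tau$ on $TM$ is defined for all $\tau$, since $M$ is
complete. It preserves $|\xi|$ and, by Liouville's theorem, the measure
$d\xi\,d\mu(x)$. Hence it preserves
$$
d\nu=(4\pi)^{-\frac n2}e^{-|\xi|^2/4}\,d\xi\,d\mu(x),
$$
and $T_\tau\psi=\psi\circ\gamma_\tau$ is a strongly continuous unitary group on
$L^2(\nu)$. Norms and inner products in this section are those of $L^2(\nu)$. Let
$f(x,\xi)=V(x)$, so that $f\in L^2(\nu)$ and $T_\tau f(x,\xi)=V(\exp_x\tau\xi)$.

For $\tau>0$, the substitution $y=\exp_x\tau\xi$ and \eqref{eqn:jacobian} give
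\begin{multline*}
\int_{M^2}E(\tau^2,x,y)\,u_0(x,y)^2\,V(x)V(y)\,d\mu(y)\,d\mu(x)\\
=\int_{TM}\eta(\tau|\xi|)^2\,f\,T_\tau f\,d\nu
=\langle T_\tau f,f\rangle+\bigO(\tau^{2m}).
\end{multline*}
The last step uses $V\in L^\infty_\comp$ and
$0\le1-\eta(\tau|\xi|)^2\le(2\tau|\xi|/\delta)^{2m}$. Writing
$\sigma=\sqrt{s(1-s)}$, we also have
$$
(4\pi t)^{\frac n2}E(st,x,y)\,E((1-s)t,x,y)=E(\sigma^2t,x,y).
$$
Therefore, for $0<h\le1$,
$$
Q(h^2)=q(h)+\bigO(h^{2m}),\qquad\text{where}\quad
q(h)=\int_0^1\langle T_{\sigma h}f,f\rangle\,ds.
$$
The function $q$ is continuous on $\R$, and it is even because $f$ is real. So the
hypothesis on $Q$ implies that, on all of $[-1,1]$, $q(h)$ equals a polynomial of
degree less than $2m$ plus $\bigO(h^{2m})$.

Raising the identity $(T_\tau-1)^*(T_\tau-1)=2-T_\tau-T_{-\tau}$ to the power $m$
gives
$$
\int_0^1\|(T_{\sigma h}-1)^mf\|^2\,ds
=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}\,q(jh).
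$$
The right side is a difference of order $2m$, which annihilates polynomials of
degree less than $2m$. It is thus $\bigO(h^{2m})$. For each small $h>0$ there is
then some $s\in[\frac14,\frac34]$ at which the integrand is at most $Ch^{2m}$.
Since $\sigma\ge\frac14$ there, we obtain a sequence $\tau\to0^+$ along which
$$
\|(T_\tau-1)^mf\|\le C\tau^m.
$$

Let $X$ be the vector field that generates $\gamma_\tau$. For
$\psi\in C^\infty_\comp(TM)$ we have, along this sequence,
$$
|\langle f,X^m\psi\rangle|
=\lim\tau^{-m}\bigl|\langle f,(T_{-\tau}-1)^m\psi\rangle\bigr|\le C\|\psi\|.
$$
As $X$ is skew-symmetric with respect to $\nu$, the distribution $X^mf$ belongs to
$L^2(\nu)$. In local coordinates
$X=\xi^i\partial_{x^i}-\Gamma^i_{jl}(x)\xi^j\xi^l\partial_{\xi^i}$, so that
$$
X^mf=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\xi^\alpha\,\partial^\alpha V(x)
+\sum_{|\alpha|<m}c_\alpha(x,\xi)\,\partial^\alpha V(x)
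$$
with smooth $c_\alpha$. The second sum is in $L^2_{\mathrm{loc}}$ because
$V\in H^{m-1}$, and hence so is the first. The monomials $\xi^\alpha$,
$|\alpha|=m$, are linearly independent, so there are test functions of $\xi$ dual
to them. Integrating against these shows that
$\partial^\alpha V\in L^2_{\mathrm{loc}}$ for each $|\alpha|=m$.
\qed

\section{Proof of Theorem \ref{thm:loop}}\label{sec:loop}

For $v\in L^\infty\cap H^m(\R^n)$ and $0<|\beta|\le m$, the Gagliardo--Nirenberg
inequality \cite[Chapter 13, (3.17)]{Ta} states that
\begin{equation}\label{eqn:GN}
\|\partial^\beta v\|_{L^{2m/|\beta|}}\le
C\,\|v\|_{L^\infty}^{1-|\beta|/m}\,\|v\|_{H^m}^{|\beta|/m}.
\end{equation}
It implies that correlations of $v$ have twice as many derivatives as $v$ itself.
Below, $\|\cdot\|_{C^{2m}}$ is the sum of the sup norms of all derivatives of
order at most $2m$.

\begin{lemma}\label{lem:correlation}
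Let $v\in L^\infty_\comp\cap H^m(\R^n)$. For $b\in C^\infty_\comp(\R^{nk})$ and
$\bfw\in(\R^n)^k$, put
$$
\Phi_b(\bfw)=\int_{\R^n}b(x+w_1,\ldots,x+w_k)\prod_{j=1}^kv(x+w_j)\,dx.
$$
Then $\Phi_b\in C^{2m}(\R^{nk})$ and $\|\Phi_b\|_{C^{2m}}\le C\|b\|_{C^{2m}}$,
with $C$ independent of $b$.
\end{lemma}

\begin{proof}
Call a tuple of multi-indices $\beta=(\beta_1,\ldots,\beta_k)$ admissible if
$|\beta_j|\le m$ for all $j$ and $\sum|\beta_j|\le2m$. For such $\beta$ let
$$
\Pi_\beta(v,\bfw)=\prod_{j=1}^k\partial^{\beta_j}v(\,\cdot+w_j).
$$
By \eqref{eqn:GN}, H\"older's inequality and the compact support of $v$, this
product is bounded in $L^1$ uniformly in $\bfw$. The bound also holds uniformly
for the mollifications $v_\epsilon$ of $v$, $0<\epsilon\le1$. Under translation or
mollification, the factors with $\beta_j\ne0$ converge in $L^{2m/|\beta_j|}$, and
the others converge boundedly in measure. So $\Pi_\beta(v,\bfw)$ is continuous in
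$\bfw$ with values in $L^1$, and is the $L^1$ limit of
$\Pi_\beta(v_\epsilon,\bfw)$.

If $v$ is smooth and $|\alpha|\le2m$, then
\begin{equation}\label{eqn:leibniz}
\partial^\alpha\Phi_b(\bfw)=\sum_{\kappa,\beta}c_{\alpha\kappa\beta}
\int(\partial^\kappa b)(x+w_1,\ldots,x+w_k)\,\Pi_\beta(v,\bfw)(x)\,dx,
\end{equation}
where $|\kappa|\le2m$, $\beta$ is admissible, and the constants do not depend on
$v$ or $b$. Indeed, the Leibniz rule gives terms of this form with
$|\kappa|+\sum|\beta_j|=|\alpha|$. If some $|\beta_j|$ exceeds $m$, we integrate
by parts in $x$ until exactly $m$ derivatives remain on that factor. The other
factors then carry at most $m$ derivatives in total.

For general $v$, apply \eqref{eqn:leibniz} to $v_\epsilon$ and let
$\epsilon\to0$. By the first paragraph, \eqref{eqn:leibniz} holds for $v$ in the
sense of distributions, and its right side is continuous and bounded by
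$C\|b\|_{C^{2m}}$.
\end{proof}

Now let $J$ be a loop integral. By a partition of unity on $\Omega_k$ we may
assume that $\phi\in C^\infty_\comp(U^k)$ for one small chart $U\subset\R^n$. We
absorb the density of $\mu$ into $\phi$. Multiplying $V$ by a suitable cutoff, we
replace it by a function $v\in L^\infty_\comp\cap H^m(\R^n)$ without changing
$J$. Finally, we split $\Lambda^{k-1}$ according to which $r_j$ is largest. After
a cyclic relabeling, which changes only $p$ and $\phi$, it is enough to treat the
part $\Lambda'$ on which $r_k$ is largest. There $r_k\ge1/k$.

For $\bfr\in\Lambda'$ and $\bfz=(z_1,\ldots,z_{k-1})\in\R^{n(k-1)}$, define
$$
w_j=\sum_{i<j}\sqrt{r_i}\,z_i\quad(1\le j\le k),\qquad
z_k=-\frac{w_k}{\sqrt{r_k}}.
$$
These are linear in $\bfz$, and $|\bfw|+|z_k|\le C|\bfz|$ uniformly on $\Lambda'$.
With $h=\sqrt t$, change variables from $\bfy$ to $(x,\bfz)$ by
$$
y_j=x+hw_j,\qquad 1\le j\le k.
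$$
The Jacobian is $\prod_{j<k}(tr_j)^{n/2}$, and $y_{j+1}-y_j=\sqrt{tr_j}\,z_j$ for
every $j$, including $j=k$. By \eqref{eqn:small}, the contribution of $\Lambda'$
to $J(h^2)$ is therefore
\begin{equation}\label{eqn:rescaled}
I(h)=(4\pi)^{-\frac{n(k-1)}2}\int_{\Lambda'}\int_{\R^{n(k-1)}}
p(\bfr)\,r_k^{-\frac n2}\,\Phi_{b_{\bfr,\bfz}}(h\bfw)\,d\bfz\,d\bfr,
\end{equation}
where
$$
b_{\bfr,\bfz}(\bfy)=\phi(\bfy)\exp\Bigl(-\frac14\sum_{j=1}^k
\bigl\langle A(y_j,y_{j+1})z_j,z_j\bigr\rangle\Bigr).
$$
Here $b_{\bfr,\bfz}\in C^\infty_\comp(\R^{nk})$ is regarded as a function of the
free variable $\bfy$. It does not depend on $h$, and since $A\ge cI$,
$$
\|b_{\bfr,\bfz}\|_{C^{2m}}\le C(1+|\bfz|)^{4m}e^{-c|\bfz|^2/4},
\qquad\bfr\in\Lambda'.
$$

By Lemma~\ref{lem:correlation}, the integrand in \eqref{eqn:rescaled} is a
$C^{2m}$ function of $h\in\R$, and its derivatives up to order $2m$ are bounded by
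$C(1+|\bfz|)^{6m}e^{-c|\bfz|^2/4}$. Hence \eqref{eqn:rescaled} defines a function
$I\in C^{2m}(\R)$. The substitution $\bfz\to-\bfz$ fixes $b_{\bfr,\bfz}$ and
changes the sign of $\bfw$, so $I$ is even. By Taylor's theorem, $I(h)$ equals a
polynomial in $h^2=t$ plus $o(h^{2m})=o(t^m)$.
\qed

\end{document}
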